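\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\Sb}{\overline\Sigma}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\hol}{\mathrm{hol}}

\title[$L^2$-Dolbeault cohomology of ball quotients]
{A short proof and the exact range of the $L^2$-Dolbeault isomorphism
for symmetric differentials on ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Seo stated that, on an $n$-dimensional ball quotient of finite volume,
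the $L^2$-Dolbeault cohomology of $S^mT^*$ in bidegree $(r,s)$ is the cohomology
of a vector bundle on the toroidal compactification whenever $r=0,n$ or
$m\ge n-1$. We prove this, using the Cauchy transform in one variable and Hardy's
inequality, for all of these pairs $(r,m)$ except $n+1$ of them when $n\ge2$.
The exceptions cannot be removed. For $n$ of them one of the cohomology groups is
infinite dimensional, so the original statement is false. For the last one, the
bundle of Lee and Seo has the wrong Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Gamma\subset\mathrm{Aut}(\mathbb B^n)$ is a torsion-free lattice
whose parabolic elements are unipotent, $\Sigma=\mathbb B^n/\Gamma$ carries the
Bergman metric, and $\Sb=\Sigma\cup D$ is the toroidal compactification. Let
$0\le r\le n$ and $m\ge0$. We prove the following.

\begin{theorem}\label{main}
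Suppose that $r+m>n$, or $r=n$, or $r=m=0$, or $n=1$. Put $E_{0,0}=\cO_{\Sb}$,
and in the other cases put
\[
E_{r,m}=\Omega^r_{\Sb}(\log D)\otimes S^m\Omega^1_{\Sb}(\log D)\otimes\cO(-D).
\]
Then for every $s\ge 0$,
\begin{equation}\label{iso}
H^{r,s}_{L^2,\db}(\Sigma,S^mT^*_\Sigma)\cong H^s(\Sb,E_{r,m}).
\end{equation}
\end{theorem}

The main theorem of Lee and Seo \cite[Theorem 1.1]{LS23} asserts that for each
$m,r,s$ with
\begin{equation}\label{range}
r\in\{0,n\}\quad\text{or}\quad m\ge n-1
\end{equation}
there is a holomorphic vector bundle satisfying \eqref{iso}. In the cases of
Theorem~\ref{main}, the bundle they construct is the one above. If $\Sigma$ is
compact, the assertion is Dolbeault's theorem. So the only part of \eqref{range}
left out is that where $\Sigma$ has cusps and
\begin{equation}\label{rest}
n\ge2,\qquad (r,m)\in\{(0,1),(0,2),\dots,(0,n),(1,n-1)\}.
\end{equation}
No proof can cover all of this, because \emph{the assertion is false as stated}.

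\begin{theorem}\label{sharp}
Suppose that $\Sigma$ has $k\ge1$ cusps and that \eqref{rest} holds.
\begin{enumerate}
\item The group $H^{r,s}_{L^2,\db}(\Sigma,S^mT^*_\Sigma)$ is infinite dimensional
if and only if $(r,m)\ne(0,1)$ and $s=n+1-r-m$.
\item In every other case it is isomorphic to $H^s(\Sb,F)$ for a holomorphic
vector bundle $F$, which may depend on $s$.
\item Let $E_{0,1}$ be the bundle of \cite{LS23}, namely $\Omega^1_{\Sb}$ if $n=2$
and $\Omega^1_{\Sb}(\log D)$ if $n\ge3$. Then
\[
\sum_s(-1)^s\dim H^{0,s}_{L^2,\db}(\Sigma,T^*_\Sigma)=\chi(\Sb,E_{0,1})+(-1)^nk.
\]
\end{enumerate}
\end{theorem}

The simplest counterexample is $H^{0,1}_{L^2,\db}(\Sigma,S^nT^*_\Sigma)$. It is
checked by hand in Section~\ref{example}. The two theorems together decide the
assertion of \cite{LS23} for every triple $(r,m,s)$.

\begin{corollary}
Suppose that $\Sigma$ is not compact and that \eqref{range} holds. A holomorphic
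vector bundle satisfying \eqref{iso} for a given $s$ exists if and only if we are
not in the infinite dimensional case of Theorem~\ref{sharp}\,\textup{(1)}. The
bundle of \cite{LS23} satisfies \eqref{iso} for all $s$ exactly in the cases of
Theorem~\ref{main}.
\end{corollary}

The bundle $F$ in Theorem~\ref{sharp}\,(2) is not canonical. We do not decide
whether, for $(r,m)=(0,1)$, it can be chosen independently of $s$.

For metrics of Poincar\'e type, isomorphisms like \eqref{iso} are obtained from a
local $L^2$-Dolbeault lemma and a partition of unity; see \cite{Z79,Fu92,HLWY}.
Lee and Seo follow this route, with curvature inequalities, auxiliary complete
metrics and a twisted $L^2$-estimate. For the Bergman metric it meets two
obstacles. The local lemma fails at one critical weight, as
Section~\ref{example} shows. Also, a smooth function on $\Sb$ has unbounded
gradient unless it is locally constant on $D$, so a partition of unity need not
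preserve the domain of $\db$.

We work on a whole cusp at once. A cusp is a bundle of punctured discs, and the
Cauchy transform along the discs is a homotopy operator for $\db$. It retracts
the $L^2$-complex onto the forms that are holomorphic along the discs near $D$.
The same operator retracts the ordinary Dolbeault complex of $E_{r,m}$ onto the
same subcomplex, and this proves \eqref{iso}. No curvature is computed, and the
proof of Theorem~\ref{main} solves no equation in the directions tangent to $D$.

The one-variable estimate we use is a version of Zucker's
\cite[Proposition 6.4]{Z79}, where the critical weight is already excluded. The
logarithmic extensions are those of Mumford \cite{Mu77}, and Harris \cite{Ha90}
computed their cohomology, with and without the twist by $\cO(-D)$, by forms with
growth conditions. The reduction to a finite dimensional complex in
Section~\ref{remaining} adapts the method of Zucker \cite{Z82} and
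Borel--Casselman \cite{BC83} for the operator $d$; see \cite{MYZ12} for local
systems on ball quotients. The closest result to Theorem~\ref{sharp}\,(1) that we
know is the Fredholm criterion of Ballmann--Br\"uning--Carron
\cite[Theorem 1.19]{BBC12} for Dirac operators on homogeneous cusps. None of
these results, and no lemma of \cite{LS23}, is used in the proofs.

Section~\ref{prelim} collects standard facts and Section~\ref{metric} writes down
the two norms to be compared. Theorem~\ref{main} is proved in
Section~\ref{proof}, and Theorem~\ref{sharp} in Section~\ref{remaining}.

\section{Preliminaries}\label{prelim}

\subsection{The toroidal compactification near a cusp}
We use the description in \cite{Mok12}. For each cusp $b$ there are Siegel
coordinates $(z,\zeta)\in\C^{n-1}\times\C$ in which the ball is $\{t>0\}$, where
\[
t=\zeta+\bar\zeta-|z|^2,
\]
and the Bergman metric is a constant multiple of $\omega=-i\partial\db\log t$.
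The stabilizer $\Gamma_b$ is a lattice in the Heisenberg group of maps
\[
(z,\zeta)\mapsto\big(z+\lambda,\ \zeta+z\cdot\bar\lambda+\tfrac12|\lambda|^2+ic\big),
\qquad \lambda\in\C^{n-1},\ c\in\mathbb R,
\]
all of which preserve $t$. We scale the coordinates so that the elements of
$\Gamma_b$ with $\lambda=0$ are those with $c\in2\pi\mathbb Z$. Then
$\C^n/\Gamma_b$ is a principal bundle over a compact torus $D_b$, with group
$G=\C/2\pi i\mathbb Z$ acting by translation in $\zeta$.

For a large $t_0>1$, the part $\{t>t_0\}$ of this bundle is a punctured
neighborhood of $D_b$ in $\Sb$. With $w=e^{-\zeta}$, the pair $(z,w)$ gives local
coordinates on $\Sb$, and
\[
D_b=\{w=0\},\qquad |w|^2=e^{-t-|z|^2}.
\]
Let $U$ be the disjoint union of these punctured neighborhoods. Its complement in
$\Sigma$ is compact. The manifold $\Sb$ is projective (\cite{Mok12}; see also
\cite[Section 2]{Hw04}), which we need only for Theorem~\ref{sharp}\,(2).

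\subsection{$L^2$-Dolbeault cohomology}
The \emph{$L^2$-complex} of a hermitian holomorphic vector bundle on a hermitian
manifold consists of the bundle-valued $(0,\bullet)$-forms $f$ such that $f$ and
the distribution $\db f$ are square integrable. As in \cite{LS23},
$L^2$-cohomology means $\ker\db/\operatorname{im}\db$, with no closure taken. We
use three classical facts.

\smallskip\noindent
\textbf{(F1)} \emph{If $E$ is a holomorphic vector bundle on $\Sb$, and the metrics
on $E$ and $\Sb$ are smooth across $D$, then the $L^2$-complex of $E|_\Sigma$
computes $H^\bullet(\Sb,E)$.} This is Dolbeault's theorem with $L^2$
coefficients, because an equation $\db f=g$ between $L^2$ forms extends across a
divisor \cite[Chapter VIII, Lemma 7.3]{Dem}.

\smallskip\noindent
\textbf{(F2)} \emph{If $X$ is a complete hermitian manifold of dimension $n$ and all
$H^{n,s}_{L^2,\db}(X)$ are finite dimensional, then
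$H^{0,s}_{L^2,\db}(X)\cong H^{n,n-s}_{L^2,\db}(X)^*$.} Indeed, $\db$ then has closed
range on $(n,\bullet)$-forms, and so has $\db^*$. By completeness
\cite[Chapter VIII, Theorem 3.2]{Dem}, the conjugate-linear Hodge star carries
$\db^*$ to $\pm\db$ on $(0,\bullet)$-forms. Hence both groups are spaces of
harmonic forms, and the star exchanges them.

\smallskip\noindent
\textbf{(F3)} (Hardy's inequality \cite[Theorem 330]{HLP}.) \emph{For $a>0$ and
$\beta>-1$,
\[
\int_a^\infty\Big|\int_t^\infty g\Big|^2t^\beta\,dt
\le\frac4{(\beta+1)^2}\int_a^\infty|g|^2t^{\beta+2}\,dt .
\]
For $\beta<-1$ the same holds with $\int_a^tg$ in place of $\int_t^\infty g$.}

\section{The metric in an invariant frame}\label{metric}

Fix any $r$ and $m$, and put
\[
V=\Lambda^rT^*_\Sigma\otimes S^mT^*_\Sigma,\qquad
E=\Omega^r_{\Sb}(\log D)\otimes S^m\Omega^1_{\Sb}(\log D)\otimes\cO(-D),
\]
so that $E|_\Sigma=V$. Let $\cL$ be the $L^2$-complex of $V$ for the Bergman
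metric, and let $\cA$ be its $L^2$-complex for smooth metrics on $E$ and $\Sb$.
By definition and by (F1),
\begin{equation}\label{two}
H^s(\cL)=H^{r,s}_{L^2,\db}(\Sigma,S^mT^*_\Sigma),\qquad H^s(\cA)\cong H^s(\Sb,E).
\end{equation}

The forms $dz_1,\dots,dz_{n-1}$ and
\[
\eta:=\partial t=d\zeta-\sum_j\bar z_j\,dz_j=-\frac{dw}{w}-\sum_j\bar z_j\,dz_j
\]
are invariant under $\Gamma_b$ and $G$, and form a global frame of $T^*_U$. They
induce a frame of $V|_U$. A \emph{monomial} is a form $e=d\bar z_J\otimes v$, where
$J\subset\{1,\dots,n-1\}$ and $v$ belongs to this induced frame. If $v$ has $\ell$
factors $\eta$ in total, the \emph{weight} of $e$ is
\[
\beta(e)=|J|+\ell+r+m-n-1 .
\]
Every $V$-valued $(0,\bullet)$-form on $U$ has a unique expression
$f=\sum_e(f_e\,e+\tilde f_e\,\bar\eta\wedge e)$. Let $d\mu$ be Lebesgue measure in
$(z,\zeta)$. With $\theta=\operatorname{Im}\zeta$ we have
$d\mu=\frac12\,dt\,d\theta\,dV(z)$.

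\begin{lemma}\label{norms}
Over $U$, the norms of the two complexes satisfy
\begin{align}
\|f\|^2_{\cL}&\asymp\sum_e\int_U\big(|f_e|^2t^{\beta(e)}+|\tilde f_e|^2t^{\beta(e)+2}\big)\,d\mu,
\label{normL}\\
\|f\|^2_{\cA}&\asymp\sum_e\int_U\big(|f_e|^2+|\tilde f_e|^2\exp(t)\big)\,d\mu .
\label{normA}
\end{align}
\end{lemma}

\begin{proof}
We have $\omega=i\,t^{-1}\sum_j dz_j\wedge d\bar z_j+i\,t^{-2}\eta\wedge\bar\eta$.
So the frame is orthogonal, $|dz_j|^2=t$, $|\eta|^2=t^2$, and the volume form is a
constant times $t^{-n-1}d\mu$. This gives \eqref{normL}. In a chart $(z,w)$ with
$z$ bounded, the sections $wv$ are a smooth frame of $E$, the forms $d\bar z_j$ and
$\bar w\bar\eta$ are a smooth frame of the $(0,1)$-forms on $\Sb$, and $|w|^2d\mu$
is a smooth volume form. Since $|w|^{-2}\asymp\exp(t)$, this gives \eqref{normA}.
\end{proof}

Let $\iota$ be contraction with $\partial/\partial\bar\zeta$, so that
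$\iota f=\sum_e\tilde f_e\,e$. In the coordinate frame of $(z,\zeta)$ the operator
$\db$ has constant coefficients. Hence it commutes with convolution along $G$, and
\begin{equation}\label{cartan}
\db\iota f+\iota\db f=\partial f/\partial\bar\zeta .
\end{equation}
The change from the coordinate frame to the invariant frame depends only on $z$.
So convolution along $G$ and $\partial/\partial\bar\zeta$ act coefficientwise in
both frames. In particular this applies to the mean $f^0$ of $f$ over the circle
action $\zeta\mapsto\zeta+i\theta$. The coefficients of $f^0$ are functions of
$(z,t)$.

\section{Proof of Theorem~\ref{main}}\label{proof}

In this section $\cX$ denotes any one of the following complexes:
\begin{enumerate}
\item[(a)] $\cA$;
\item[(b)] $\cL$, provided that $\beta(e)\ge0$ for every monomial $e$;
\item[(c)] $\cL':=\{f\in\cL: f^0=0\text{ for large }t\}$, with no condition on
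the weights.
\end{enumerate}
Case (c) is needed only in Section~\ref{remaining}.

\subsection{The Cauchy transform along the fibers}
The function $1/(e^\xi-1)$ has a single pole on $G$, simple and of residue $1$. So
$1/(\pi(e^\xi-1))$ is a fundamental solution of $\partial/\partial\bar\xi$ on $G$.
Write
\[
\frac1{\pi(e^\xi-1)}=\kappa(\xi)-\frac1\pi\mathbf 1_{\{\operatorname{Re}\xi<0\}} .
\]
Then $\kappa$ is locally integrable, and $\kappa=O(e^{-|\operatorname{Re}\xi|})$ at
both ends of $G$. For a function $g$ on $U$, extended by zero, convolution with
the fundamental solution is
\[
Tg=\kappa*g-\int_t^\infty g^0(z,t')\,dt' .
\]

\begin{lemma}\label{estimate}
If $\beta\ge0$ or $g^0=0$, then
$\int_U|Tg|^2t^\beta d\mu\lesssim\int_U|g|^2t^{\beta+2}d\mu$, with a constant
depending only on $\beta$.
\end{lemma}

\begin{proof}
Translation by $\xi\in G$ preserves $d\mu$ and shifts $t$ by
$2\operatorname{Re}\xi$. Since $t>1$ on $U$, its norm on $L^2(U,t^\beta d\mu)$ is at
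most $(1+2|\operatorname{Re}\xi|)^{|\beta|/2}$. This is integrable against
$|\kappa|$, so $g\mapsto\kappa*g$ is bounded on that space by Minkowski's
inequality. The second term of $Tg$ vanishes if $g^0=0$, and is bounded by (F3) if
$\beta\ge0$.
\end{proof}

Define $Kf=T\iota f=\sum_e(T\tilde f_e)\,e$.

\begin{lemma}\label{homotopy}
Let $f\in\cX$ be supported in $\{t\ge t_1\}$ for some $t_1>t_0$. In case
\textup{(c)} assume that $f^0=0$. Then $Kf$ and $K\db f$ have finite $\cX$-norm over
$U$, and
\begin{equation}\label{formula}
\db Kf+K\db f=f\quad\text{on }U.
\end{equation}
\end{lemma}

\begin{proof}
Let $N(f)^2$ be the right side of \eqref{normL}, where in case (a) we replace every
$\beta(e)$ by $0$. By Lemma~\ref{estimate}, $K$ is bounded for $N$; in case (c) this
refers to forms of mean zero. In case (a), \eqref{normA} shows that
$N\lesssim\|\cdot\|_{\cA}$, and that the two norms are equivalent on forms without
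$\bar\eta$, such as those in the image of $K$. The first claim follows.

If $f$ has compact support, then \eqref{cartan} gives
\[
\db T\iota f+T\iota\db f=T(\partial f/\partial\bar\zeta)=f .
\]
In general, take a smooth function $\rho$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $f_R=\rho(t/R)f$. Then
\[
\db f_R=\rho(t/R)\,\db f+R^{-1}\rho'(t/R)\,\bar\eta\wedge f .
\]
The $N$-norm of the last term is at most a constant times that of
$\mathbf 1_{\{R\le t\le2R\}}f$. Hence $f_R\to f$ and $\db f_R\to\db f$ for $N$ as
$R\to\infty$, and \eqref{formula} passes to the limit as an identity of
distributions.
\end{proof}

\subsection{A common subcomplex}
Call $f$ \emph{fiberwise holomorphic} if $\iota f=0$ and
$\partial f/\partial\bar\zeta=0$ for large $t$. By \eqref{cartan}, this is equivalent
to
\[
\iota f=\iota\db f=0\quad\text{for large }t .
\]
So the fiberwise holomorphic elements of $\cX$ form a subcomplex $\cX_\hol$.

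\begin{proposition}\label{retract}
The inclusion $\cX_\hol\subset\cX$ induces an isomorphism in cohomology.
\end{proposition}

\begin{proof}
We show that $\cX/\cX_\hol$ is exact. Let $f\in\cX$ with $\db f\in\cX_\hol$. Fix
$t_1>t_0$, in case (c) so large that $f^0=0$ for $t>t_1$. Let $\psi(t)$ be a smooth
function equal to $0$ for $t\le t_1$ and to $1$ for large $t$. Since
$(1-\psi)f\in\cX_\hol$, we may replace $f$ by $\psi f$, and then
Lemma~\ref{homotopy} applies. The form $u=\psi Kf$ satisfies
\[
\db u=\db\psi\wedge Kf+\psi f-\psi K\db f ,
\]
where $\db\psi$ has compact support, and $u^0=0$ in case (c). Thus $u\in\cX$. For
large $t$ we have $\iota(f-\db u)=\iota K\db f=0$ and
$\iota\db(f-\db u)=\iota\db f=0$. Hence $f-\db u\in\cX_\hol$.
\end{proof}

\begin{lemma}\label{same}
In each of the three cases, $\cX_\hol=\cA_\hol$.
\end{lemma}

\begin{proof}
Let $f$ be fiberwise holomorphic and locally square integrable on $\Sigma$. For
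large $t$ and almost every $z$, each coefficient has a Laurent expansion
$f_e=\sum_{p\in\mathbb Z}a_p(z)w^p$. By Parseval's identity, the integral of
$|f_e|^2\,d\theta\,dV(z)$ over a level set of $t$ in one cusp is
\[
\sum_pc_p\exp(-pt),\qquad c_p=2\pi\int|a_p(z)|^2\exp(-p|z|^2)\,dV(z),
\]
where $z$ runs over a fundamental domain. This sum is finite for almost every
large $t$.

If $f$ has finite $\cX$-norm, then $c_p=0$ for $p<0$ by Lemma~\ref{norms}. In cases
(a) and (b) also $c_0=0$, because $\int^\infty t^\beta dt=\infty$ for $\beta\ge0$. In
case (c), $c_0=0$ is the condition $f^0=0$. Conversely, if $c_p=0$ for all $p\le0$
and all coefficients, then the sums are $O(\exp(-t))$. So both norms of $f$ are
finite, and $f^0=0$ for large $t$.

In every case, therefore, $\cX_\hol$ consists of the fiberwise holomorphic $f$ such
that $f$ and $\db f$ are locally square integrable on $\Sigma$ and involve only
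positive powers of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $(r,m)\ne(0,0)$. Then either $r+m>n$, or $r+m=n$ and every
monomial has $\ell\ge1$. So all weights are nonnegative, and
Proposition~\ref{retract} and Lemma~\ref{same} give
\[
H^s(\cL)\cong H^s(\cL_\hol)=H^s(\cA_\hol)\cong H^s(\cA).
\]
By \eqref{two}, this is \eqref{iso}. Now $E_{n,0}=\Omega^n_{\Sb}$. So the case
$(n,0)$, (F2) and Serre duality give
\[
H^{0,s}_{L^2,\db}(\Sigma)\cong H^{n-s}(\Sb,\Omega^n_{\Sb})^*\cong H^s(\Sb,\cO_{\Sb}),
\]
which is the case $(0,0)$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{remaining}

From now on $n\ge2$ and $\Sigma$ has $k\ge1$ cusps.

\subsection{An explicit counterexample}\label{example}
This subsection does not use Section~\ref{proof}. Every nontrivial finite linear
combination $\varphi$ of the functions $(\log t)^a$, $0<a<\frac12$, satisfies
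\begin{equation}\label{phi}
\int_{t_0}^\infty|\varphi'(t)|^2\,t\,dt<\infty,\qquad
\lim_{t\to\infty}|\varphi(t)|=\infty .
\end{equation}
Take $(r,m)=(0,n)$ and $e=dz_1^n$. This monomial is holomorphic and has weight $-1$.
With a cutoff $\psi(t)$ supported in $U$ and equal to $1$ for large $t$, the form
$f=\db(\psi\varphi e)$ is smooth and $\db$-closed on $\Sigma$. It equals
$\varphi'\bar\eta\wedge e$ for large $t$, so it is square integrable by
\eqref{normL} and \eqref{phi}.

Suppose that $f=\db u$ with $u\in\cL$. For large $t$ we have
$\partial u_e/\partial\bar\zeta=\varphi'$, and taking circle means gives
$\partial u_e^0/\partial t=\varphi'$. Thus $u_e^0=\varphi(t)+c(z)$, which is not square
integrable for $t^{-1}d\mu$. This contradicts \eqref{normL}. Hence
$\dim H^{0,1}_{L^2,\db}(\Sigma,S^nT^*_\Sigma)=\infty$. The argument is local along $D$,
so it also disproves the local solvability stated in
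\cite[Proposition 4.3]{LS23}.

\subsection{The contribution of the circle mean}
Let $C$ be the finite dimensional space spanned over $\C$ by the monomials, graded
by $|J|$. Since $\db\eta=-\sum_jd\bar z_j\otimes dz_j$, the operator $\db$ restricts to
a differential $\delta$ on $C$. It lowers $\ell$ by one and raises $|J|$ by one, so it
preserves weights. Thus $C=\bigoplus_\beta C_\beta$ as a complex, where $C_\beta$ is
spanned by the monomials of weight $\beta$.

\begin{proposition}\label{sequence}
For any $r$ and $m$ there is an exact sequence
\[
\cdots\to H^s(\Sb,E)\to H^s(\cL)\to(Q^s)^{\oplus k}\to H^{s+1}(\Sb,E)\to\cdots,
\]
where, for an infinite dimensional vector space $W$,
\[
Q^s=\bigoplus_{\beta\le-2}H^s(C_\beta)\ \oplus\ \big(W\otimes H^{s-1}(C_{-1})\big).
\]
In particular, $\dim H^s(\cL)<\infty$ if and only if $H^{s-1}(C_{-1})=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{retract} and Lemma~\ref{same}, $H^s(\cL')\cong H^s(\Sb,E)$. The map
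$f\mapsto f^0$ identifies $\cL/\cL'$ with a direct sum over the cusps. The summand
$\cQ$ of a cusp $b$ is the complex of germs at $t=\infty$ of circle-invariant
elements of $\cL$. It suffices to show that $H^s(\cQ)\cong Q^s$.

The coefficients of an element of $\cQ$ are functions of $z\in D_b$ and $t$. In these
variables
\[
\db=\db_z+\bar\eta\wedge\frac\partial{\partial t}+\delta,\qquad
\db_z=\sum_jd\bar z_j\wedge\frac\partial{\partial\bar z_j}.
\]
Here the derivatives act on the coefficients, while $\delta$ acts on the monomials
and anticommutes with $\bar\eta\wedge$. Note that $\delta$ is bounded for
\eqref{normL}. Fourier expansion on $D_b$ splits $\cQ$ as $\cQ_0\oplus\cQ_1$, the
zero mode and the sum of the other modes.

\emph{The complex $\cQ_1$ is exact.} On a nonzero mode, $\partial/\partial\bar z_j$ is
multiplication by a number $c_j$, and $|c|$ is bounded below independently of the
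mode. On this mode put $h=|c|^{-2}\sum_j\bar c_j\iota_j$, where $\iota_j$ is the
contraction dual to $d\bar z_j$ in the invariant frame. The resulting operator $h$
is bounded for \eqref{normL}, since it lowers weights. It anticommutes with
$\bar\eta\wedge\partial/\partial t$, and $\db_zh+h\db_z=1$. Hence
\[
\db h+h\db=1+(\delta h+h\delta).
\]
This identity shows that $h$ preserves $\cQ_1$. The operator $\delta h+h\delta$ lowers
$\ell$, so it is nilpotent. Thus an automorphism of $\cQ_1$ is homotopic to zero, and
$\cQ_1$ is exact.

\emph{The complex $\cQ_0$} is $\bigoplus_\beta I_\beta\otimes C_\beta$, where $I_\beta$ is
the two-term complex of germs at infinity
\[
\{g\in L^2(t^\beta dt):g'\in L^2(t^{\beta+2}dt)\}
\xrightarrow{\ d/dt\ }L^2(t^{\beta+2}dt).
\]
The group $H^0(I_\beta)$ is $\C$ for $\beta\le-2$ and zero otherwise. By (F3),
$H^1(I_\beta)=0$ for $\beta\ne-1$. By \eqref{phi}, $W:=H^1(I_{-1})$ is infinite
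dimensional. The K\"unneth formula finishes the proof.
\end{proof}

\begin{lemma}\label{koszul}
Let $r=0$ and $m\ge1$. For $0\le q\le n-2$, the space $H^q(C)$ is nonzero and
concentrated in weight $q+m-n-1$. The space $H^{n-1}(C)$ is one dimensional, of
weight $2m-2$.
\end{lemma}

\begin{proof}
Consider the Koszul complex
$P=\Lambda(d\bar z_1,\dots,d\bar z_{n-1})\otimes\C[x_1,\dots,x_{n-1}]$ with differential
$-\sum_jx_j\,d\bar z_j\wedge$. Let $P^{q,a}$ be its part of exterior degree $q$ and
polynomial degree $a$. The cohomology of $P$ is one dimensional and lies in
bidegree $(n-1,0)$. The map
$d\bar z_J\otimes dz^I\eta^\ell/\ell!\mapsto d\bar z_J\otimes x^I$ identifies $C$ with the
quotient of $P$ by the terms with $a>m$. Bidegree $(q,a)$ has weight
$q+2m-a-n-1$.

For $a<m$, passing to the quotient does not change the cohomology. This gives the
single class of weight $2m-2$. In bidegree $(q,m)$, the cohomology of $C$ is the
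cokernel of $P^{q-1,m-1}\to P^{q,m}$. By exactness of $P$ there, it is isomorphic to
the image of $P^{q,m}\to P^{q+1,m+1}$, which is nonzero exactly for $0\le q\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) If $(r,m)=(1,n-1)$, then $\beta(e)=|J|+\ell-1$. So $C_{-1}$ is concentrated in
degree $0$, and it contains $dz_1\otimes dz_1^{n-1}$. If $r=0$, then
Lemma~\ref{koszul} shows that $H^q(C_{-1})\ne0$ exactly when $q=n-m$ and
$2\le m\le n$. In both cases, apply Proposition~\ref{sequence}.

(2) The group is finite dimensional. By taking direct sums, it is enough to find
for each $0\le s\le n$ a vector bundle $F$ with $\dim H^s(\Sb,F)=1$. For $s=0$ take
$\cO_{\Sb}$, and for $s=n$ take $\Omega^n_{\Sb}$. For $0<s<n$, Bertini's theorem gives a
smooth connected subvariety $Y\subset\Sb$ of codimension $s$. Choose an exact
sequence
\[
0\to F\to B_{s-1}\to\dots\to B_0\to\cO_Y\to0
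\]
in which each $B_i$ is a sum of negative powers of an ample line bundle. The sheaf
$F$ is locally free, because the stalks of $\cO_Y$ have projective dimension at
most $s$. By Kodaira vanishing, $H^j(\Sb,B_i)=0$ for $j<n$. Hence
$H^s(\Sb,F)\cong H^0(Y,\cO_Y)=\C$.

(3) Let $(r,m)=(0,1)$. The Euler characteristic of $C$ is
$n\sum_q(-1)^q\binom{n-1}q=0$. By Lemma~\ref{koszul}, all of its cohomology has weight
at most $-2$, except for one class of degree $n-1$ and weight $0$. So
$\sum_s(-1)^s\dim Q^s=(-1)^n$, and Proposition~\ref{sequence} gives
\[
\sum_s(-1)^s\dim H^s(\cL)=\chi(\Sb,E)+(-1)^nk .
\]
The quotient $E_{0,1}/E$ is $\Omega^1_D$ if $n=2$, and is an extension of $\cO_D$ by
$\Omega^1_D$ if $n\ge3$. These are trivial bundles on tori of positive dimension, so
their Euler characteristics vanish. Therefore $\chi(\Sb,E)=\chi(\Sb,E_{0,1})$.
\end{proof}

\end{document}
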